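\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\bea}{b}
\DeclareMathOperator{\nbea}{nb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[The number and the proportion of Beauville $p$-groups]{On the number and the proportion of Beauville and non-Beauville $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Beauville groups; finite $p$-groups; enumeration of groups}

\begin{abstract}
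For every prime $p$, we show that the numbers of Beauville and of non-Beauville $2$-generator groups of order $p^t$ are both $p^{\frac12t^2+o(t^2)}$, and we bound the error term from both sides.
Moreover, each of them is within a factor $p^{O(t\log t)}$ of the number of all $2$-generator groups of that order.
For $p\ge 5$, the proportion of Beauville groups is at least $p^{-o(t)}$, and almost every $2$-generator group of order $p^t$ is a Beauville group modulo a central subgroup of order at most $p$ (at most $p^2$ if $p=5$).
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act faithfully on two compact Riemann surfaces $C_1$ and $C_2$ of genus greater than $1$.
Assume that each map $C_i\to C_i/G$ is a covering of the projective line with exactly three branch points, and that no non-trivial element of $G$ has fixed points on both curves.
Then $(C_1\times C_2)/G$ is called a \emph{Beauville surface} of unmixed type, and the groups that occur in this way are the \emph{Beauville groups}.

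These groups can be recognised without any geometry.
Call $(u,v,w)$ a \emph{spherical triple} of $G$ if its entries generate $G$ and $uvw=1$.
A \emph{Beauville structure} is a pair $(T_1,T_2)$ of spherical triples such that no non-trivial power of an entry of $T_1$ is conjugate to a power of an entry of $T_2$.
The Beauville groups are exactly the non-trivial finite groups that have a Beauville structure.

The abelian Beauville groups were found by Catanese \cite{cat}, and the simple ones by Guralnick and Malle \cite{GM}.
Stix and Vdovina \cite{SV} proved that there are infinitely many Beauville $p$-groups for every prime $p$, and Fern\'andez-Alcober and G\"ul \cite{FG} characterised them among regular and powerful $p$-groups.
Fuertes, Gonz\'alez-Diez and Jaikin-Zapirain \cite{FGJ} suggested that most $2$-generator $p$-groups of large order should be Beauville groups.
Barker, Boston and Fairbairn \cite{BBF} examined this suggestion for the orders $p^5$ and $p^6$, with $p$ tending to infinity.

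Here the prime is fixed and the order grows.
Let $f_2(p^t)$ be the number of isomorphism classes of $2$-generator groups of order $p^t$, and let $\bea(p^t)$ and $\nbea(p^t)$ count the Beauville and the non-Beauville groups among them.
Jaikin-Zapirain \cite{J} proved that
\[
p^{\frac14t^2+o(t^2)}\le f_2(p^t)\le p^{\frac12t^2+o(t^2)},
\]
and Fern\'andez-Alcober, G\"ul and Vannacci \cite{FGV} obtained the same lower bound for $\bea(p^t)$ and $\nbea(p^t)$ when $p\ge 5$.
Their method uses Beauville structures on lower $p$-central quotients, and does not apply to the primes $2$ and $3$.
We find the exact leading coefficient for all primes, and we compare $\bea(p^t)$ and $\nbea(p^t)$ with $f_2(p^t)$ on a much finer scale.

\begin{main}
Let $p$ be any prime.
There are constants $c_1,c_2>0$, depending only on $p$, such that the following hold for all large $t$:
\begin{enumerate}
\item
Both $\log_p\bea(p^t)$ and $\log_p\nbea(p^t)$ lie between
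\[
\frac{t^2}{2}-\frac{c_1t^2}{\log\log t}
\qquad\text{and}\qquad
\frac{t^2}{2}-\frac{c_2t^2}{(\log t)^2}.
\]
\item
Both $\bea(p^t)$ and $\nbea(p^t)$ are at least $p^{-c_1t\log t}f_2(p^t)$.
\end{enumerate}
If $p\ge 5$, then furthermore:
\begin{enumerate}
\setcounter{enumi}{2}
\item
For all large $t$, we have $\bea(p^t)\ge p^{-c_1t/\sqrt{\log\log t}}f_2(p^t)$.
\item
All but $o(f_2(p^t))$ of the $2$-generator groups $G$ of order $p^t$ have a central elementary abelian subgroup $Z$ such that $G/Z$ is a Beauville group, where $|Z|\le p$ if $p\ge 7$ and $|Z|\le p^2$ if $p=5$.
\end{enumerate}
\end{main}

By (i) and (ii), the three quantities $\log_p\bea(p^t)$, $\log_p\nbea(p^t)$ and $\log_p f_2(p^t)$ agree beyond their leading term: their differences from $t^2/2$ are asymptotically equal.
Part (iv) proves the suggestion of \cite{FGJ} for $p\ge 7$ up to a central subgroup of order $p$.

The approach of \cite{FGV} is to decide which members of a particular family are Beauville groups.
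We study instead a typical group of order $p^t$, and modify it slightly.
In Section~2 we bound some cohomology groups and prove a lower bound for $f_2(p^t)$ with leading term $t^2/2$.
The idea of finding a large free module as a section of the free group is taken from \cite{J}, where the ring is the group algebra of a cyclic group; here it is a truncated free algebra.
In Section~3 we show that $f_2(p^t)/f_2(p^{t-1})=p^{t+o(t)}$.
This allows us to prove that almost all the groups have exponent $p^{O(\log t)}$ and, for odd $p$, no cyclic normal subgroup of order $p^2$.
In Section~4 we see that the first property provides small Beauville and non-Beauville covers, and that the second provides large Beauville quotients.
The counting is completed in Section~5.

We do not settle the suggestion of \cite{FGJ} itself, that is, whether the ratio $\bea(p^t)/f_2(p^t)$ tends to $1$.
Nor do we determine the exact order of the error term in (i).

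\section{Cohomology and modules for the free group}

Throughout the paper $p$ is a fixed prime, and implied constants may depend on $p$.
We count cyclic groups as $2$-generator groups, which does not affect the results.
Let $\cG_t$ be a set of representatives for the isomorphism classes of $2$-generator groups of order $p^t$, and put $f(t)=|\cG_t|=f_2(p^t)$.
A group in $\cG_t$ has at most $p^{st}$ subgroups of order $p^s$.
It has at most $p^{2t}$ generating pairs, and so at most $p^{2t}$ automorphisms.
We write $F$ for the free group on $x$ and $y$, and $\Hom_F$ for $F$-equivariant homomorphisms, where $F$ acts on its normal sections by conjugation.

Part (ii) of our first lemma is a version with twisted coefficients of the bound of Gasch\"utz, Neub\"user and Yen \cite{GNY} for the Schur multiplier.

\begin{lem}
\label{cohomology}
Let $Q=F/R$ be of order $p^n$, and let $A$ be a finite $Q$-module of $p$-power order.
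\begin{enumerate}
\item
If $A$ has rank at most $k$ as an abelian group, then $|H^2(Q,A)|\le p^{3kn}$.
\item
If $A$ has order $p$, or if $p$ is odd and $A$ is cyclic of order $p^2$, then
\[
|H^2(Q,A)|\le|\Hom_F(R,A)|\le p^{n+7}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i)
We use induction on $n$, the case $n=0$ being trivial.
If $Z$ is a central subgroup of $Q$ of order $p$, the Lyndon--Hochschild--Serre spectral sequence gives
\[
|H^2(Q,A)|\le|H^2(Q/Z,A^Z)|\,|H^1(Q/Z,H^1(Z,A))|\,|H^2(Z,A)|.
\]
The groups $H^1(Z,A)$ and $H^2(Z,A)$ are sections of $A$ annihilated by $p$, so they have order at most $p^k$.
As $Q/Z$ has two generators, the last two factors are at most $p^{2k}$ and $p^k$.

(ii)
The first inequality comes from the five-term exact sequence, since $H^2(F,A)=0$.
Lift the action on $A$ to a homomorphism $\psi\colon F\to 1+p\Z_p$, taking $\psi=1$ if the action is trivial.
Let $F$ act on $E=\Q_p/\Z_p$ through $\psi$, so that $A$ is a submodule of $E$.
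Choose normal subgroups
\[
F'=N_0>N_1>\dots>N_m=R\cap F'
\]
of $F$ with central factors of order $p$, and put $M_i=\Hom_F(N_i,E)$.
Thus $p^m=|Q'|$.

Since $N_i$ acts trivially on $E$, every element of $M_{i+1}$ vanishes on the subgroup $[N_{i+1},N_i]=N_i'$.
Since $E$ is divisible, the sequence of $F$-modules
\[
0\to\F_p\to\Hom(N_i/N_i',E)\to\Hom(N_{i+1}/N_i',E)\to 0
\]
is exact, and taking invariants gives an exact sequence
\[
0\to\F_p\to M_i\to M_{i+1}\to H^1(F,\F_p)\cong\F_p^2.
\]
So the order of the cokernel of $M_i\to M_{i+1}$, divided by the order of its kernel, is at most $p$.
This ratio is multiplicative under composition.
Hence the cokernel of $M_0\to M_m$ has order at most $|Q'|\,|\Hom_F(Q',E)|$.

Put $q=|Q:Q'|$.
We claim that $|\Hom_F(Q',E)|\le pq$.
An element $\phi$ of this group is determined by its value at $[x,y]$, so it suffices to see that $pq$ annihilates the image of $\phi$.
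If $\psi=1$, then $\phi$ factors through $Q'/\gamma_3(Q)$, whose exponent divides $q$.
Otherwise $p$ is odd and $\psi(g)\not\equiv 1\pmod{p^2}$ for some $g\in F$.
The element $g^q\in RF'$ acts trivially on the image of $\phi$, and $\psi(g)^q-1$ is $pq$ times a unit.
This proves the claim, and the cokernel of $M_0\to M_m$ has order at most $p^{n+1}$.

Evaluation at $[x,y]$ embeds $M_0$ in $E$.
Therefore the image of $M_0$ in $M_m$ has at most $|A|$ elements annihilated by $|A|$, and $|\Hom_F(N_m,A)|\le|A|p^{n+1}$.
Finally $R/N_m$ embeds in $\Z^2$, whence $|\Hom_F(R,A)|\le|A|^3p^{n+1}\le p^{n+7}$.
\end{proof}

Every non-trivial finite $p$-group has a central subgroup of order $p$, so we recover the upper bound of \cite{J} in the form
\begin{equation}
\label{one step}
f(t)\le p^{t+6}f(t-1),
\qquad
\log_pf(t)\le\tfrac12t^2+O(t).
\end{equation}

Let $\Lambda=\F_p[F]$, let $I$ be its augmentation ideal, and put $X=x-1$ and $Y=y-1$.
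Recall that $I$ is a free right $\Lambda$-module on $X$ and $Y$.
The algebra $\Lambda_\ell=\Lambda/I^\ell$ is the free associative algebra on $X$ and $Y$ modulo the monomials of degree $\ell$, and has dimension $2^\ell-1$.
All other modules are left modules.

\begin{lem}
\label{many submodules}
The free module $\Lambda_\ell^a$ has at least $p^{a^2\ell(\ell-1)/2}$ submodules of codimension $a\ell$.
\end{lem}

\begin{proof}
Let $W=W_0\oplus\dots\oplus W_{\ell-1}$, where each $W_i$ is a copy of $\F_p^a$.
Let $X$ map $W_i$ identically onto $W_{i+1}$ for $i<\ell-1$, and $W_{\ell-1}$ to zero.
Let $Y$ act as any linear map with $YW_i\subseteq\bigoplus_{j>i}W_j$ for all $i$.
Each of these $p^{a^2\ell(\ell-1)/2}$ choices makes $W$ a $\Lambda_\ell$-module.
Map the free generators $e_1,\dots,e_a$ of $\Lambda_\ell^a$ to the standard basis of $W_0$.
Then the elements $X^ie_j$ with $i<\ell$ go to the standard basis of $W$.
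So the map is onto, and its kernel determines the action of $Y$.
\end{proof}

To find such modules inside $F$, we use the dimension subgroups $D_n=F\cap(1+I^n)$.
They satisfy $[D_i,D_j]\le D_{i+j}$ and $D_i^p\le D_{pi}$, and $\bigoplus D_n/D_{n+1}$ is the free restricted Lie algebra on two generators; see \cite{laz} and \cite{MRT}.
Put
\[
w_n=\frac1n\sum_{d\mid n}\mu(d)2^{n/d}=\frac{2^n}{n}+O(2^{n/2}).
\]
Then $w_n$ is both the rank of $\gamma_n(F)/\gamma_{n+1}(F)$ and the dimension of $\gamma_n(F)D_{n+1}/D_{n+1}$, and
\begin{equation}
\label{dimension}
\dim D_n/D_{n+1}=\sum_{p^j\mid n}w_{n/p^j}=w_n+O(2^{n/2}).
\end{equation}

\begin{pro}
\label{lower}
We have $\log_pf(t)\ge\frac12t^2-O(t^2/\log\log t)$.
\end{pro}

\begin{proof}
Let $t$ be large, put $\ell=\lfloor\frac13\log_2\log_2t\rfloor$, and let $k$ be minimal with $w_k\ge 2t/\ell$.
Write $m=w_k$.
Then $m=O(t/\ell)$ and $k\sim\log_2t$, so that $\ell4^\ell/k\to 0$.

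Put $H=\gamma_k(F)D_{k+\ell}$ and $M=H/D_{k+\ell}$.
As $\ell\le k$, the group $M$ is elementary abelian, and conjugation makes it a $\Lambda_\ell$-module.
It is generated by $m$ elements, because $M/IM$ is a quotient of $\gamma_k(F)/\gamma_{k+1}(F)$.
Also
\[
\dim M\ge\sum_{j=0}^{\ell-1}w_{k+j}=(2^\ell-1)m\,(1+O(\ell/k)).
\]
By this inequality and \eqref{dimension}, the number $n=\log_p|F:H|$ satisfies
\[
n\le\sum_{i<k}w_i+O(2^{(k+\ell)/2})=O(t/\ell).
\]

The kernel $L$ of an epimorphism $\Lambda_\ell\otimes\F_p^m\to M$ has dimension $O(\ell2^\ell m/k)$.
By expanding a basis of $L$ in terms of the monomial basis of $\Lambda_\ell$, we find a subspace $V$ of $\F_p^m$ with
\[
L\subseteq\Lambda_\ell\otimes V
\qquad\text{and}\qquad
\dim V\le 2^\ell\dim L=o(m).
\]
Hence $M$ maps onto $\Lambda_\ell^a$ whenever $a\le m/2$.
We may therefore take $a=\lfloor(t-n)/\ell\rfloor$, and then $a\ell=t-O(t/\ell)$.
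Lemma~\ref{many submodules} now gives at least $p^{t^2/2-O(t^2/\ell)}$ normal subgroups of $F$ of index $p^{n+a\ell}$, where $t-\ell<n+a\ell\le t$.

Each of them contains a normal subgroup of $F$ of index $p^t$, and each normal subgroup of index $p^t$ lies in at most $p^{\ell t}$ of them.
Passing to isomorphism classes of quotients costs a further factor of at most $p^{2t}$.
\end{proof}

In the opposite direction, a single relation of low degree already reduces the number of submodules.
We only need this for the upper bound in the Main Theorem.

\begin{lem}
\label{few submodules}
Let $\rho\in I^k\smallsetminus I^{k+1}$, where $k\ge 1$.
The number of submodules $J$ of $\Lambda^m$ of codimension $s$ such that $\Lambda^m/J$ is annihilated by $\rho$ and by a power of $I$ is at most
\[
(k+1)^s\,p^{\,ms+s^2/2-s^2/(4k)}.
\]
\end{lem}

\begin{proof}
Every such $J$ is the end of a chain of submodules $\Lambda^m=J_0\supset\dots\supset J_s$ in which $J_{i+1}$ is a hyperplane of $J_i$ containing $IJ_i$.
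We count these chains.
The subspace $IJ_i=XJ_i\oplus YJ_i$ has codimension $m+2i$ in $\Lambda^m$, so $\dim J_i/IJ_i=m+i$.
Thus there are at most $p^{m+i}$ choices for $J_{i+1}$, given $J_i$.

Define $\rho_j\in I^{k-j}\smallsetminus I^{k-j+1}$ for $0\le j\le k$ as follows.
Put $\rho_0=\rho$, and if $\rho_j=X\alpha+Y\beta$ with $j<k$, let $\rho_{j+1}$ be one of $\alpha$ and $\beta$ that lies outside $I^{k-j}$.
Let $\nu_j(i)$ be the dimension of the kernel of $\rho_j$ on $\Lambda^m/J_i$.
Then $\nu_0(i)=i$, and $\nu_k(i)=0$ because $\rho_k\notin I$.

For $j<k$, the rule $v+J_i\mapsto\rho_jv+IJ_i$ defines a linear map from the kernel of $\rho_j$ on $\Lambda^m/J_i$ to $J_i/IJ_i$.
Call its image $B_j(i)$.
If $\rho_jv\in XJ_i\oplus YJ_i$ then $\rho_{j+1}v\in J_i$, and so
\[
\dim B_j(i)\ge\nu_j(i)-\nu_{j+1}(i).
\]
Moreover $\nu_j(i+1)\le\nu_j(i)+1$, with equality only if $B_j(i)\subseteq J_{i+1}/IJ_i$.

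Put $\theta=\lfloor s/(2k)\rfloor$ and $\Psi(i)=\max_{0\le j\le k}(\nu_j(i)+j\theta)$.
Then $\Psi(0)\le s/2$, $\Psi(s)\ge s$ and $\Psi(i+1)\le\Psi(i)+1$.
Hence $\Psi(i+1)=\Psi(i)+1$ for at least $s/2$ values of $i$.
For such an $i$, choose $j$ attaining the maximum in $\Psi(i+1)$.
Then $\nu_j(i+1)=\nu_j(i)+1$, so $j<k$.
The index $j$ also attains the maximum in $\Psi(i)$, so $\nu_j(i)-\nu_{j+1}(i)\ge\theta$.
Consequently, given $J_i$ and $j$, there are at most $p^{m+i-\theta}$ choices for $J_{i+1}$.

These values of $i$, together with their indices $j$, can be specified in at most $(k+1)^s$ ways.
The result follows, since
\[
\sum_{i=0}^{s-1}(m+i)-\frac{\theta s}{2}\le ms+\frac{s^2}{2}-\frac{s^2}{4k}.\qedhere
\]
\end{proof}

\section{The structure of almost all $2$-generator $p$-groups}

We say that \emph{almost all} groups in $\cG_t$ have a property if the number of exceptions is $o(f(t))$.
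For a finite $p$-group $G$, let $z(G)$ be the rank of its centre, and let $r(G)=\dim H^2(G,\F_p)$.
Put $\varepsilon=\varepsilon(t)=(\log\log t)^{-1/2}$.

\begin{lem}
\label{deviations}
There is a constant $C$ such that, for large $t$, all but at most $p^{-\varepsilon^2t^2}f(t)$ of the groups $G\in\cG_t$ satisfy
\[
z(G)\le C\varepsilon t
\qquad\text{and}\qquad
r(G)\ge t-C\varepsilon t.
\]
\end{lem}

\begin{proof}
Let $0\le s\le t$.
If $z(G)\ge s$, then $G$ is a central extension with kernel $\F_p^s$ of a group in $\cG_{t-s}$.
By Lemma~\ref{cohomology}(ii) and \eqref{one step}, the number of these groups is at most
\[
f(t-s)\,p^{s(t-s+7)}\le p^{t^2/2-s^2/2+O(t)}.
\]

Now suppose that $r(G)\le t-s$, and let $G_i$ be the quotient of order $p^i$ along a chief series of $G$.
Given $G_i$, there are at most $p^{r(G_i)}$ possibilities for $G_{i+1}$, and always $r(G_i)\le i+7$.
By the five-term exact sequence, inflation from $H^2(G_i,\F_p)$ to $H^2(G_{i+1},\F_p)$ has a kernel of dimension at most $1$.
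Therefore
\[
r(G_{t-j})\le t-s+j=(t-j)-(s-2j).
\]
Using this bound for $1\le j\le s/2$, we get at most $p^{t^2/2-s^2/4+O(t)}$ groups.
It remains to take $s=\lfloor C\varepsilon t\rfloor$ with $C$ large, and to compare with Proposition~\ref{lower}.
\end{proof}

Our next aim is to show that the first inequality in \eqref{one step} is essentially sharp for every $t$.
Since we count isomorphism classes, we must allow for the action of automorphisms on cohomology.

\begin{dfn}
A \emph{$(t,j)$-pair} consists of a group $Q\in\cG_{t-j}$ and an orbit of $\Aut Q$ on $H^2(Q,\F_p^j)=H^2(Q,\F_p)^j$.
Its \emph{group} is the corresponding central extension, of order $p^t$.
The pair is \emph{independent} if the $j$ components of an element of the orbit are linearly independent, and \emph{dependent} otherwise.
We write $n_j(t)$ for the number of $(t,j)$-pairs.
\end{dfn}

For an independent pair, the kernel $\F_p^j$ lies in the Frattini subgroup of the extension, because a maximal subgroup not containing it would give a linear relation between the components.
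Thus the group of an independent pair has two generators.

\begin{lem}
\label{pairs}
Fix $j\ge 1$.
\begin{enumerate}
\item
For every $\mathcal X\subseteq\cG_t$, the number of $(t,j)$-pairs whose group is isomorphic to a member of $\mathcal X$ is at most $p^{jC\varepsilon t}|\mathcal X|+o(f(t))$.
\item
There are at most $p^{o(t)}f(t-1)$ dependent $(t,j)$-pairs, and $n_j(t)\le p^{o(t)}f(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i)
A pair with group $G$ is determined by an embedding of $\F_p^j$ in the centre of $G$, so there are at most $p^{jz(G)}$ such pairs.
The exceptional groups of Lemma~\ref{deviations} contribute at most $p^{jt-\varepsilon^2t^2}f(t)=o(f(t))$.

(ii)
By (i), there are at most $p^{o(t)}f(t)$ independent $(t,j)$-pairs.
Since $r(Q)>0$ for every non-trivial finite $p$-group $Q$, the case $j=1$ yields $f(t-1)\le p^{o(t)}f(t)$.
A dependent $(t,j)$-pair is obtained by applying a $j\times i$ matrix over $\F_p$ to an independent $(t-j+i,i)$-pair, for some $0\le i<j$.
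Both assertions follow.
\end{proof}

\begin{pro}
\label{ratio}
We have $f(t)/f(t-1)=p^{t+o(t)}$.
\end{pro}

\begin{proof}
Put $\lambda(t)=\log_p(f(t)/f(t-1))$, so that $\lambda(t)\le t+6$.
Let $o_j(Q)$ be the number of orbits of $\Aut Q$ on $H^2(Q,\F_p)^j$.
Clearly $o_2(Q)\ge o_1(Q)^2$, and the Cauchy--Schwarz inequality gives
\[
n_2(t)\ge\sum_{Q\in\cG_{t-2}}o_1(Q)^2\ge\frac{n_1(t-1)^2}{f(t-2)}\ge\frac{f(t-1)^2}{f(t-2)}.
\]
By Lemma~\ref{pairs}(ii), it follows that
\begin{equation}
\label{convex}
\lambda(t)\ge\lambda(t-1)-o(t).
\end{equation}

Now fix $j$.
By Lemma~\ref{deviations}, for at least half of the groups $Q\in\cG_{t-j}$ we have
\[
o_j(Q)\ge p^{jr(Q)}/|\Aut Q|\ge p^{(j-2)t-o(t)}.
\]
Lemma~\ref{pairs}(ii) then gives $f(t)\ge p^{(j-2)t-o(t)}f(t-j)$.
Together with \eqref{convex}, this shows that
\[
j\lambda(t)+o(t)\ge\sum_{i=0}^{j-1}\lambda(t-i)\ge(j-2)t-o(t).
\]
Hence $\liminf\lambda(t)/t\ge 1-2/j$ for every $j$.
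\end{proof}

We can now prove the two properties of a typical group that we need.

\begin{pro}
\label{no cyclic}
Let $p$ be odd.
For almost all $G\in\cG_t$, no quotient of $G$ of order at least $p^{t-1}$ has a cyclic normal subgroup of order $p^2$.
\end{pro}

\begin{proof}
A $2$-generator $p$-group acts on a cyclic group of order $p^2$ in at most $p^2$ ways.
By Lemma~\ref{cohomology}(ii), at most $p^{t+O(1)}f(t-2)$ groups in $\cG_t$ have a cyclic normal subgroup of order $p^2$.
By the same lemma, at most $p^{2t+O(1)}f(t-3)$ groups in $\cG_t$ have a quotient of order $p^{t-1}$ with such a subgroup.
Both numbers are $p^{-t+o(t)}f(t)$, by Proposition~\ref{ratio}.
\end{proof}

\begin{pro}
\label{short series}
Almost all $G\in\cG_t$ have a series of normal subgroups of length $O(\log t)$ with elementary abelian factors.
In particular, they have exponent $p^{O(\log t)}$.
\end{pro}

\begin{proof}
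Let $G\in\cG_t$, and let $V$ be the intersection of the kernels of all homomorphisms $G\to GL_t(\F_p)$.
Put $W=V$ if $p$ is odd and $W=V^2$ if $p=2$.
By \cite[Proposition 2.12]{DDMS}, every normal subgroup of $G$ that lies in $W$ and has at most $t$ generators is powerfully embedded in $W$.
Thus $W$ is powerful.
The Frattini series of a unitriangular group of degree $t$ has length at most $\lceil\log_2t\rceil$, so that of $G/W$ has length at most $\lceil\log_2t\rceil+1$.

Let $W=W_1\ge W_2\ge\cdots$ be the lower $p$-central series of $W$, and put $s_i=\log_p|W_i|$ and $d_i=s_i-s_{i+1}$.
We have $[W_i,W_j]\le W_{i+j}$.
Since $W$ is powerful, we also have $W_{i+1}=\Phi(W_i)$ and $d_{i+1}\le d_i$, by \cite[Theorem 2.7]{DDMS}.
If $d_i\ge s_i/50$ for all $i\ge 50$, then $W_i=1$ for some $i=O(\log t)$, and $G$ has a series as required.

We count the remaining groups.
For such a group, choose $i\ge 50$ with $d_i<s_i/50$, and put $s=s_i\ge 1$.
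For $j\ge 0$, the section
\[
A_j=W_{i+50j}/W_{i+50(j+1)}
\]
is abelian of rank $k_j=d_{i+50j}$.
If $j\ge 1$ then $50k_j\le\log_p|A_{j-1}|$, and so $\sum_jk_j\le s/25$.
Now $G$ is built from $G/W_i$ by successive extensions with kernels $A_0,A_1,\dots$
There are at most $4^s$ possibilities for the sequence of isomorphism types of these kernels.
At the step with kernel $A_j$, there are at most $|\Aut A_j|^2\le p^{2k_jt}$ actions and, by Lemma~\ref{cohomology}(i), at most $p^{3k_jt}$ extensions for each action.
For a given $s$ we thus obtain at most $4^sp^{st/5}f(t-s)$ groups.

By Proposition~\ref{ratio}, we have $\lambda(n)\ge\frac34n-O(1)$ for all $n\ge 1$.
Summing over $t-s<n\le t$, we get $f(t-s)\le p^{-st/3}f(t)$ for all $1\le s\le t$, once $t$ is large.
So the proportion of remaining groups is at most $\sum_{s\ge1}(4p^{-2t/15})^s$, which tends to $0$.
\end{proof}

\section{Finding Beauville covers and Beauville quotients}

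For a non-trivial element $g$ of a finite $p$-group, let $\Omega(g)$ be the subgroup of order $p$ of $\langle g\rangle$.
Two spherical triples $T_1$ and $T_2$ of a non-cyclic finite $p$-group form a Beauville structure precisely when $\Omega(u)$ and $\Omega(v)$ are not conjugate for any entries $u$ of $T_1$ and $v$ of $T_2$.
We use the lifting lemma of Fuertes and Jones \cite[Lemma 4.2]{FJ}, in the form given for $p$-groups in \cite[Section 2]{SV}.

\begin{lem}
\label{lifting}
Let $G$ be a $2$-generator finite $p$-group, and let $(T_1,T_2)$ be a Beauville structure of a quotient of $G$.
If the entries of $T_1$ lift to elements of $G$ of the same orders whose product is $1$, then $G$ is a Beauville group.
\end{lem}

No hypothesis on generation is needed here, since the quotient is not cyclic and so the kernel lies in $\Phi(G)$.

Our first construction works for all primes.
Its essential feature is that the logarithm of the order of the kernel can be taken linear in $e$.
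The obstruction that we use for the non-Beauville cover is a familiar one (see \cite[Section 2]{BBF}), and the final passage to a triangle group follows \cite{SV}.

\begin{thm}
\label{covers}
Let $G\in\cG_n$ have exponent dividing $p^e$, where $e\ge 1$, and let $t\ge n+4+e(p^4+1)$.
Then $G$ is a quotient both of a Beauville group and of a non-Beauville group in $\cG_t$.
\end{thm}

\begin{proof}
Write $G=F/R$.
Let $L_m$ be the kernel of the map $F\to\Z/p^m\Z$ with $x\mapsto 1$ and $y\mapsto 0$.
We have $|F:R\cap L_e|\le p^{n+e}<p^t$.
For $m\ge e$, the subgroup $R\cap L_{m+1}$ has index $p$ in $R\cap L_m$, because $x^{p^m}\in R$.
So $F/(R\cap L_m)$ has order $p^t$ for some $m>e$.
View this group as a subgroup of $G\times\Z/p^m\Z$.
Each of its generating sets contains an element $g$ whose second component has order $p^m$, and then $\Omega(g)=1\times p^{m-1}\Z/p^m\Z$.
Hence it is not a Beauville group.

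For the Beauville cover, put $H=F'F^{p^2}$ and $S=H'H^{p^e}$.
Then $P=F/H$ is isomorphic to $(\Z/p^2\Z)^2$, the group $H$ is free of rank $p^4+1$, and $|F:S|=p^{4+e(p^4+1)}$.
Let
\[
T_1=(x,y,(xy)^{-1}),
\qquad
T_2=(u,v,(uv)^{-1}),
\]
where $u=xy^p$ and $v=x^py^{p+1}$.
Both give spherical triples of $F/S$.
Up to sign, their entries map to
\[
(1,0),\quad(0,1),\quad(1,1),\quad(1,p),\quad(p,1+p),\quad(1+p,1+2p)
\]
in $P$, and these generate six different cyclic subgroups of order $p^2$.

Let $g$ be one of the six entries, and $\bar g$ its image in $P$.
Since $g\notin F'F^p$, one of the two Fox derivatives gives a derivation $\partial\colon F\to\F_p[P]$ such that $\partial g$ has non-zero augmentation, and so is a unit.
This derivation induces a $P$-homomorphism $H/H'H^p\to\F_p[P]$, and
\[
\partial(g^{p^2})=(1+\bar g+\dots+\bar g^{\,p^2-1})\,\partial g.
\]
The right-hand side is non-zero, and its stabiliser in $P$ is $\langle\bar g\rangle$.
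Therefore the image of $g^{p^2}$ in $H/H'H^p$ is non-trivial, and has stabiliser $\langle\bar g\rangle$ as well.
Now $H/S$ is homocyclic of exponent $p^e$, so taking $p^{e-1}$st powers embeds $H/H'H^p$ in $H/S$ as a $P$-module.
It follows that $gS$ has order $p^{e+2}$, and that the centraliser of $\Omega(gS)$ is $\langle g\rangle H/S$.
These six centralisers are different normal subgroups of $F/S$.
Thus the six subgroups $\Omega(gS)$ are pairwise non-conjugate, and $(T_1,T_2)$ gives a Beauville structure of $F/S$.

Let $\Delta$ be the normal closure in $F$ of the $p^{e+2}$nd powers of the entries of $T_1$.
Then $\Delta\le R\cap S$, and $F/\Delta$ is a hyperbolic triangle group.
Its three canonical generators keep their orders in $F/S$, so $S/\Delta$ is an orientable surface group of genus at least $2$ and has infinite abelianisation.
Consequently the normal subgroups $R\cap S'S^{p^j}\Delta$ have unbounded $p$-power index in $F$ as $j$ grows.
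As $|F:R\cap S|\le p^t$, refining a normal series gives $N\trianglelefteq F$ of index $p^t$ with $\Delta\le N\le R\cap S$.
The group $F/N$ maps onto $G$, and it is a Beauville group by Lemma~\ref{lifting}.
\end{proof}

For $p\ge 5$ it is much cheaper to pass to a quotient.
We need a supply of spherical triples, which comes from a standard approximation argument (compare \cite[Lemma 1.23]{DDMS}).

\begin{lem}
\label{triples}
Let $G$ be a $2$-generator finite $p$-group, and let $g_1,g_2,g_3\notin\Phi(G)$ lie in three different maximal subgroups.
Then $G$ has a spherical triple $(h_1,h_2,h_3)$ such that $\langle h_i\rangle$ is conjugate to $\langle g_i\rangle$ for each $i$.
\end{lem}

\begin{proof}
There are integers $a$ and $b$, both prime to $p$, with $g_1^ag_2^bg_3\in G'$.
Start with $(h_1,h_2,h_3)=(g_1^a,g_2^b,g_3)$, and suppose that $h_1h_2h_3\in\gamma_n(G)$ for some $n\ge 2$.
For $u,v\in\gamma_{n-1}(G)$ we have
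\[
h_1^uh_2^vh_3\equiv h_1h_2h_3\,[h_1,u][h_2,v]\pmod{\gamma_{n+1}(G)}.
\]
Since $G=\langle h_1,h_2\rangle$, the products $[h_1,u][h_2,v]$ cover $\gamma_n(G)/\gamma_{n+1}(G)$.
So, after replacing $h_1$ and $h_2$ by conjugates, we have $h_1h_2h_3\in\gamma_{n+1}(G)$.
We repeat this until the product is trivial.
\end{proof}

\begin{thm}
\label{quotients}
Let $p\ge 5$, and let $G$ be a non-cyclic $2$-generator finite $p$-group.
Suppose that no quotient of $G$ of order at least $|G|/p$ has a cyclic normal subgroup of order $p^2$.
Then $G/Z$ is a Beauville group for some central elementary abelian subgroup $Z$, where $|Z|\le p$ if $p\ge 7$ and $|Z|\le p^2$ if $p=5$.
\end{thm}

\begin{proof}
Choose $g_0,\dots,g_p\notin\Phi(G)$, one in each maximal subgroup.
Partition $\{0,\dots,p\}$ into blocks according to the conjugacy class of $\Omega(g_i)$.
By Lemma~\ref{triples}, the group $G$ is a Beauville group as soon as
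\begin{equation}
\label{split}
\text{some union of blocks has between $3$ and $p-2$ elements.}
\end{equation}
If $i\ne j$ lie in the same block, then $\Omega(g_i)$ is centralised by $g_i$ and by a conjugate of $g_j$, which together generate $G$.
So $\Omega(g_i)=\Omega(g_j)$ is central.
It lies in two maximal subgroups, and hence in $\Phi(G)$.

We claim that $\overline G=G/Z$ is a Beauville group whenever $Z\le\Phi(G)$ is central, elementary abelian of order at most $p^2$, and contains $\Omega(g_i)$ for three values of $i$.
For each of these $i$, the group $\langle g_i\rangle$ contains an element $w$ of order $p^2$, and $\Omega(\overline g_i)=\langle\overline w\rangle$.
Write $Z=\Omega(g_i)\times Z_0$, so that $|Z_0|\le p$.
If $\overline w$ were central in $\overline G$, then $\langle w\rangle Z/Z_0$ would be a cyclic normal subgroup of order $p^2$ of $G/Z_0$, contrary to hypothesis.
By the first paragraph, applied to $\overline G$ and $\overline g_0,\dots,\overline g_p$, the set $\{i\}$ is then a block for $\overline G$.
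Thus $\overline G$ has three blocks of size $1$ and satisfies \eqref{split}.
This proves the claim.

If some block of $G$ has at least three elements, we apply the claim to the corresponding central subgroup of order $p$.
So assume that all blocks have at most two elements.
If $p\ge 7$, some union of blocks has $3$ or $4$ elements, and we take $Z=1$.
If $p=5$, either some union of blocks has $3$ elements, and again we take $Z=1$, or there are three blocks of size $2$.
In the last case we apply the claim to the product of the central subgroups corresponding to two of the blocks.
\end{proof}

\section{Asymptotics}

We begin by sharpening the upper bound in \eqref{one step}.

\begin{pro}
\label{upper}
There is a constant $c_2>0$ such that, for all large $t$,
\[
\log_pf(t)\le\frac{t^2}{2}-\frac{c_2t^2}{(\log t)^2}.
\]
\end{pro}

\begin{proof}
By Proposition~\ref{short series}, there is $h=O(\log t)$ such that at least half of the groups in $\cG_t$ have the form $F/R_h$, where
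\[
F=R_0\ge R_1\ge\dots\ge R_h
\]
are normal subgroups of $F$ with elementary abelian factors.
We count these series.
Put $t_i=\log_p|F:R_i|$ and $s_i=t_{i+1}-t_i$.
There are at most $(t+1)^h$ possibilities for the numbers $s_i$, and we fix one of them.
By \eqref{dimension}, there is $k=O(\log t)$ with $|F:D_{k+1}|>p^t$.

Suppose that $R_i$ is given.
By Lemma~\ref{cohomology}(ii) and Nakayama's lemma, the module $R_i/R_i'R_i^p$ is a quotient of $\Lambda^{t_i+7}$.
There is an element $g\in R_i\smallsetminus D_{k+1}$, and $g-1\in I\smallsetminus I^{k+1}$ annihilates this module.
The bound in Lemma~\ref{few submodules} increases with $k$, so there are at most
\[
(k+1)^{s_i}\,p^{(t_i+7)s_i+s_i^2/2-s_i^2/(4k)}
\]
choices for $R_{i+1}$.
Since $\sum(t_is_i+s_i^2/2)=t^2/2$ and $\sum s_i^2\ge t^2/h$, we conclude that
\[
\log_pf(t)\le\frac{t^2}{2}-\frac{t^2}{4kh}+O(t\log t).\qedhere
\]
\end{proof}

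\begin{proof}[Proof of the Main Theorem]
We start with (ii).
By Proposition~\ref{short series}, there is a constant $c>0$ such that, with
\[
e=\lceil c\log t\rceil
\qquad\text{and}\qquad
n=t-4-e(p^4+1),
\]
at least half of the groups in $\cG_n$ have exponent dividing $p^e$ when $t$ is large.
By Theorem~\ref{covers}, each of them is a quotient of a Beauville group in $\cG_t$.
A group in $\cG_t$ has at most $p^{t(t-n)}$ quotients of order $p^n$.
Using \eqref{one step}, we get
\[
\bea(p^t)\ge\tfrac12\,p^{-t(t-n)}f(n)\ge\tfrac12\,p^{-(2t+6)(t-n)}f(t)=p^{-O(t\log t)}f(t).
\]
The same argument applies to $\nbea(p^t)$, and (ii) is proved.

Part (i) follows from (ii) and Propositions~\ref{lower} and~\ref{upper}.
Part (iv) follows from Proposition~\ref{no cyclic} and Theorem~\ref{quotients}.

It remains to prove (iii).
By (iv), for each large $t$ there is $j\in\{0,1,2\}$ such that at least $f(t)/4$ groups in $\cG_t$ have a Beauville quotient with central kernel $\F_p^j$.
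If $j=0$ we are done.
Otherwise there are at least $f(t)/4$ different $(t,j)$-pairs whose first member $Q$ is a Beauville group.

Fix such a $Q$, with a Beauville structure $(T_1,T_2)$.
Put $\Gamma=\Aut Q$ and $V=H^2(Q,\F_p^j)$.
Let $U$ be the subspace of classes whose restriction to $\langle u\rangle$ is zero for each entry $u$ of $T_1$.
Then $|V:U|\le p^{3j}\le p^6$.
Although $U$ need not be invariant under $\Gamma$, the number of orbits that meet $U$ is at least
\[
\sum_{\xi\in U}\frac{1}{|\Gamma\xi|}
=\frac1{|\Gamma|}\sum_{\alpha\in\Gamma}|C_V(\alpha)\cap U|
\ge\frac{p^{-6}}{|\Gamma|}\sum_{\alpha\in\Gamma}|C_V(\alpha)|
=p^{-6}o_j(Q).
\]

In the extension defined by a class in $U$, the preimage of $\langle u\rangle$ is $\langle u\rangle\times\F_p^j$ for each entry $u$ of $T_1$.
So every lift of $u$ has the same order as $u$.
If the pair is independent, its group is therefore a Beauville group, by Lemma~\ref{lifting}.
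By Lemma~\ref{pairs}(ii) and Proposition~\ref{ratio}, only $o(f(t))$ pairs are dependent.
Summing over $Q$ and applying Lemma~\ref{pairs}(i) to the set of Beauville groups in $\cG_t$, we obtain
\[
\tfrac14\,p^{-6}f(t)\le p^{2C\varepsilon t}\bea(p^t)+o(f(t)).
\]
Since $\varepsilon=(\log\log t)^{-1/2}$, this proves (iii).
\end{proof}

\end{document}
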